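# Nonabelian Gauge Theories: Exact Physical Unitarity in the Causal Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** – In the causal approach to massless Yang–Mills theory, the S-matrix is known to be unitary on the physical subspace only up to terms containing derivatives of the switching function. We show that these terms survive the adiabatic limit, and we remove them in all orders of perturbation theory.

For every switching function of compact support we construct an S-matrix which commutes with the free BRS charge, is unitary on the Fock space of transversal gluons and quarks, and is causal in a chosen Lorentz frame. In a prescribed, arbitrarily large region of constant coupling its interacting fields are equivalent to those of the Epstein–Glaser theory, and the free charge generates their nonlinear BRS transformation. We use no adiabatic limit, no gluon mass and no compactification of space.

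**Contents**

1. Introduction
2. Gauge Invariance with a Switching Function
3. The Divergence Terms in Lowest Order
4. Cohomology of the Free Charge
5. Interacting Charge and Hamiltonian
6. Proof of Exact Physical Unitarity

Appendix A. Construction of the Gauge Function

## 1. Introduction

The covariant quantization of a gauge field introduces scalar gluons, longitudinal gluons and ghosts. A probability interpretation requires that they drop out of the scattering process. The argument of Kugo and Ojima [1] establishes this once there is an S-matrix commuting with the BRS charge $Q$. For massless gluons such an S-matrix is not available, because of the infrared problem.

The method of Epstein and Glaser [2] avoids infrared divergences by multiplying the coupling with a test function $g$. In this framework Hurth [3] (see also [4]) obtained gauge invariance in all orders, and from it the relation

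$$S_\perp(g)^{-1}=S_\perp(g)^{+}+\mathrm{div}(g).\tag{1.1}$$

Here $S_\perp$ is the restriction of $S$ to the physical subspace, and $\mathrm{div}(g)$ consists of terms with a derivative of $g$. Formally these disappear for $g\to1$. For massive gauge fields this step has been studied in [5,6]. For massless ones it has been pointed out that $\partial g\to0$ does not suffice [7].

Later work has mostly turned from the S-matrix to local observables. Dütsch and Fredenhagen [8] represented those of QED in a space with positive metric, after compactifying space. Hollands [9] proved the necessary Ward identities for Yang–Mills theory; see also [10,11,12]. Rejzner and Schiavina [13] have recently described the terms with $\partial g$ as a curvature in the quantum master equation. Duch proved the weak adiabatic limit [14] and studied a Dollard-modified S-matrix in QED [15]. String-localized potentials offer a different route, without ghosts [16]. To our knowledge, (1.1) has remained the strongest all-order unitarity statement for the causal S-matrix of massless Yang–Mills theory.

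We prove the following.

- The term $\mathrm{div}(g)$ does not vanish in the adiabatic limit. For massive quarks we compute a nonzero remainder in second order, for every switching profile (Proposition 3.1).
- Adding a local divergence or coboundary to the coupling cannot make $S(g)$ commute with $Q$ (Proposition 3.2).
- There is an S-matrix $\hat S(g)$ with $[Q,\hat S(g)]=0$ for which (1.1) holds **without any divergence term**, in all orders and for all $g$. It is causal in one Lorentz frame, it leaves the local Yang–Mills dynamics unchanged, and its physical part is generated by a Hamiltonian on the transversal Fock space (Theorem 6.2).

The idea is as follows. The switched theory has a charge and a Hamiltonian at each time. The charge is neither nilpotent nor conserved, but both defects commute with the interacting fields in the region of constant coupling. We cancel them by corrections which also commute with these fields. The tool is a Poincaré lemma for Wick operators localized outside a ball.

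We borrow the use of relative S-matrices from [8,17] and the time-averaged Hamiltonian from [18]. Our gauge function is a modification of Dirac's Coulomb dressing [19]. The ultraviolet input is the published Ward identity, which we do not reprove.

All results concern formal power series. We do not claim that $\hat S(g)$ converges for $g\to1$, where soft and collinear divergences are still to be expected.

Chapter 2 states the input, and Chapter 3 contains the two negative results. Chapter 4 treats the free theory and Chapter 5 the interacting one. The main theorem is proved in Chapter 6. Appendix A supplies the potential theory needed in Chapter 4.

## 2. Gauge Invariance with a Switching Function

We fix the free theory in Subchapter (a) and state the Ward identity in Subchapter (b).

### (a) Free Fields

The gauge group is compact and semisimple, and the Dirac fields may be absent. In the Feynman gauge the first-order coupling is

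$$T_1=i\lambda\Big\{f_{abc}\big(\tfrac12{:}A_{\mu a}A_{\nu b}F_c^{\nu\mu}{:}-{:}A_{\mu a}u_b\partial^\mu\tilde u_c{:}\big)+{:}\bar\psi\gamma^\mu t_a\psi{:}A_{\mu a}\Big\}.\tag{2.1}$$

A star denotes conjugation with respect to the covariant indefinite form $\langle\cdot,\cdot\rangle$. "Hermitian" refers to this conjugation, and "commute" is meant in the graded sense. Colour indices are suppressed.

Put $\omega=|\vec k|$ and $d\mu=d^3k/(2\omega(2\pi)^3)$, and let $\delta$ be the delta function for $d\mu$. Then

$$A_\mu=\int d\mu\,(a_\mu e^{-ikx}+a^*_\mu e^{ikx}),\quad u=\int d\mu\,(ce^{-ikx}+c^*e^{ikx}),\quad \tilde u=\int d\mu\,(-\tilde ce^{-ikx}+\tilde c^*e^{ikx}),$$

with $[a_\mu,a_\nu^*]=-g_{\mu\nu}\delta$ and $\{c,\tilde c^*\}=\delta$. The charge

$$Q=\int d\mu\,(k\cdot a^*\,c+c^*\,k\cdot a)$$

is hermitian and nilpotent. The graded commutator $d$ with $Q$ acts by

$$dA_\mu=i\partial_\mu u,\qquad d\tilde u=-i\partial^\mu A_\mu,\qquad du=d\psi=d\bar\psi=0.\tag{2.2}$$

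We fix a Lorentz frame. Let $P$ be the projection onto the Fock space $F_\perp$ of transversal gluons, quarks and antiquarks. On $F_\perp$ the form is the positive scalar product, and the star is the adjoint $+$.

### (b) The Ward Identity

Let $F,G,W$ denote local functionals, that is, field polynomials smeared with test functions of compact support. They may contain antifields, which are set to zero when passing to Fock space. Odd polynomials are smeared with Grassmann-valued test functions when an even functional is required.

We write $S(F)$ for the time-ordered exponential of $iF$ and $S'(F)[G]$ for its derivative in the direction $G$. We also put

$$R_F(G)=S(F)^{-1}S'(F)[G].$$

For real $g\in C_c^\infty(\mathbf R^4)$ let $V_g=\int(\lambda gL_1+\lambda^2g^2L_2)$ be the switched Yang–Mills interaction, including the antifield terms. Then $S(g):=S(V_g)$ is an Epstein–Glaser series with first order (2.1).

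The time-ordered products can be normalized so that the following hold.

**(I)** They are translation covariant, conserve ghost number, and have Wick expansions with translation invariant numerical distributions. They satisfy $S(F)^*=S(F^*)^{-1}$ and causality:

$$\begin{aligned}&S(F)^{-1}S(F+G)\ \text{ is unaffected by changes of $F$ outside }J^-(\mathrm{supp}\,G),\\&S(F+G)S(F)^{-1}\ \text{ is unaffected by changes of $F$ outside }J^+(\mathrm{supp}\,G).\end{aligned}\tag{2.3}$$

**(II)** There is a formal power series $F\mapsto K(F)$ of ghost number one, with $K(0)=0$, such that

$$[Q,S(F)]=S'(F)[K(F)],\qquad K'(F)[K(F)]=0.\tag{2.4}$$

It is local: its multilinear parts act on the test functions as differential operators with constant coefficients, and their values are local functionals.

**(III)** We have $K(V_g)=\int\kappa_g$, where $i\kappa_g$ is hermitian. In each order the density $\kappa_g$ is a polynomial in the fields, in $g$ and in their derivatives. Every term contains a derivative of $g$.

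Property (II) is the anomalous Ward identity together with its consistency condition [9,11]. Up to a constant factor, $K(F)$ is the sum of the free BRS variation of $F$, half the antibracket $(F,F)$, and the anomaly.

Property (III) says that the anomaly vanishes for constant coupling. It is proved in [9] for the pure gauge theory, and the same argument covers the Dirac fields in (2.1). The lowest-order anomaly is a local BRS cocycle of ghost number one. For a semisimple group the only nontrivial classes are the Adler–Bardeen anomalies [20], which a parity invariant normalization excludes. Trivial classes are removed by finite renormalization [9,11].

For $F=V_g$, (II) and (III) express $[Q,S(g)]$ through derivatives of $g$, as in [3]. Chapters 4–6 use nothing about the interaction beyond (I)–(III).

## 3. The Divergence Terms in Lowest Order

We first show that the divergence terms cannot be neglected, and then that no local change of the coupling makes $S(g)$ commute with $Q$.

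### (a) The Adiabatic Limit

Write $S(g)=1+\lambda S_1(g)+\dots$. For a unit vector $\Psi\in F_\perp$, the relation $S^*S=1$ gives

$$\|PS(g)\Psi\|^2=1+\lambda^2\Delta(g,\Psi)+O(\lambda^3),\qquad \Delta(g,\Psi)=-\langle(1-P)S_1\Psi,(1-P)S_1\Psi\rangle.\tag{3.1}$$

The defect $\Delta$ is thus independent of the normalization of the higher orders.

Suppose that the quarks have mass $m>0$ and $t_at_a=C_F>0$. Let $g(0)=1$ and $g_\epsilon(x)=g(\epsilon x)$. For a velocity $v=\vec p/p^0$ put

$$\hat g_v(w)=\int dt\,e^{iwt}g(t,vt).$$

**Proposition 3.1.** *Let $\Psi$ be a normalized one-quark state whose wave function is smooth and compactly supported, and let $\Omega$ be the vacuum. Then*

$$\lim_{\epsilon\to0}\big[\Delta(g_\epsilon,\Psi)-\Delta(g_\epsilon,\Omega)\big]=\frac{C_F}{4\pi^2}\int d^3p\,|\Psi(p)|^2\Big(\frac1{|v|}\log\frac{1+|v|}{1-|v|}-1\Big)\int_0^\infty dw\,w|\hat g_v(w)|^2>0.\tag{3.2}$$

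**Proof:** The vector $S_1\Psi$ has three mutually orthogonal parts.

In the first, the gluon and ghost vertices create three particles. This contributes equally to $\Delta(g_\epsilon,\Psi)$ and $\Delta(g_\epsilon,\Omega)$.

In the second, a gluon and a quark pair are created. The energy transfer is at least $2m$, and $\hat g_\epsilon(q)=\epsilon^{-4}\hat g(q/\epsilon)$ decreases rapidly. So this part tends to zero, for $\Psi$ as well as for $\Omega$.

In the third, the quark emits a gluon. The coefficient of $a^*_{\mu a}(k)$ is

$$M_a^\mu(k,p')=it_a\int\frac{d^3p}{(2\pi)^3}\,j^\mu(p',p)\,\Psi(p)\,\hat g_\epsilon(q),\qquad q=p'+k-p.$$

The spin matrix $j^\mu$ is continuous and bounded, with $j^\mu(p,p)=(1,v)^\mu$. With $n=\vec k/\omega$, the contribution to $\Delta$ is

$$\int d\mu(k)\,d^3p'\,\big(|M^0|^2-|n\cdot\vec M|^2\big).\tag{3.3}$$

Substitute $k=\epsilon l$ and $\vec q=\epsilon\vec z$. Then $q^0/\epsilon\to l^0-v\cdot\vec l+v\cdot\vec z$, where $v$ belongs to $p'$. The integral over $\vec z$ restricts $g$ to the line $\vec x=vt$, so that

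$$\epsilon M_a^\mu(\epsilon l,p')\to it_a\,(1,v)^\mu\,\Psi(p')\,\hat g_v\big(l^0(1-v\cdot n)\big).\tag{3.4}$$

To justify the interchange of limits, let $v_0<1$ be the largest speed in $\mathrm{supp}\,\Psi$. Convexity of the energy gives $(1-v_0)\omega\le|q^0|+|\vec q|$. Hence $l^0$, $|\vec z|$ and $|\vec p\,'|$ are all bounded by $C(1+|q|/\epsilon)$ for $\epsilon\le1$. The rapid decrease of $\hat g$ now dominates all integrations.

Since $d\mu(k)=\epsilon^2d\mu(l)$, the expression (3.3) converges to

$$\frac{C_F}{16\pi^3}\int d^3p\,|\Psi(p)|^2\int d^2n\,\frac{1+v\cdot n}{1-v\cdot n}\int_0^\infty dw\,w|\hat g_v(w)|^2.$$

The angular integration gives (3.2). The last factor is positive because $g(t,vt)$ is real and equals $1$ at $t=0$. **q.e.d.**

Thus $PS(g_\epsilon)P$ does not become unitary, even after division by a numerical factor.

### (b) Local Couplings

The next argument is a variant of the classical obstruction to local gauge invariant couplings of massless helicity-one fields [21].

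**Proposition 3.2.** *Let $\hat T_1=T_1+\partial_\mu Y^\mu+dY$ with Wick polynomials $Y^\mu,Y$. Then $d\hat T_1\ne0$.*

**Proof:** Evaluate the trilinear part of $\hat T_1(0)$ on three plane waves. Two are an incoming and an outgoing physical particle with the same momentum $p$. The third is a potential $e_\mu e^{-ikx}$ with $k^2=0$. The result is $e_\mu M^\mu(p,k)$, where $M^\mu$ is a polynomial in $k$.

If $d\hat T_1=0$, then (2.2) gives $k_\mu M^\mu(p,k)=0$ on the light cone. The part linear in $k$ yields $M^\mu(p,0)=0$, because null vectors span Minkowski space.

However, the contributions of $\partial_\mu Y^\mu$ and $dY$ contain a factor $k$. At $k=0$ only $T_1$ remains, and it gives a nonzero multiple of $p^\mu$ times the colour generator. **q.e.d.**

We therefore allow corrections which are nonlocal in space.

## 4. Cohomology of the Free Charge

The corrections have Coulomb tails. In Subchapter (a) we introduce an operator algebra which contains them. Subchapter (b) relates it to $F_\perp$, and Subchapter (c) contains the Poincaré lemma.

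### (a) The Operator Algebra

Let $\bar k=(\omega,-\vec k)$ and

$$\alpha=\frac{i\,\bar k\cdot a}{2\omega^2},\qquad\beta=\frac{k\cdot a}{\omega},\qquad\gamma=\frac{\tilde c}{\omega}.$$

Then

$$a_\mu=a_\mu^\perp-ik_\mu\alpha+\frac{\bar k_\mu}{2\omega}\beta,\qquad d\alpha=ic,\qquad d\gamma=\beta.\tag{4.1}$$

Likewise $d\alpha^*=ic^*$ and $d\gamma^*=\beta^*$, while $d$ annihilates the remaining modes. Up to conjugation, the only nonzero brackets of unphysical modes are

$$[\alpha,\beta^*]=-i\omega^{-1}\delta,\qquad\{c,\gamma^*\}=\omega^{-1}\delta.\tag{4.2}$$

The measure $\omega^{-1}d\mu$ is finite near $k=0$. It is essential that $[\alpha,\alpha^*]=0$, which holds because $\bar k$ is a null vector. The ordinary Coulomb dressing would produce the divergent measure $\omega^{-2}d\mu$ at this point.

Let $b$ run through $a^\perp,\alpha,\beta,c,\gamma$ and the quark modes. We define $\mathcal A$ as the space of finite sums of Wick monomials

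$$\int d\mu^{m+n}\,w(k;k')\,b^*(k_1)\cdots b^*(k_m)\,b(k'_1)\cdots b(k'_n)$$

with measurable kernels satisfying, for some $M$ and all $N$,

$$|w|\le C_N(1+E+E')^M(1+|E-E'|)^{-N}.\tag{4.3}$$

Here $E$ and $E'$ are the total created and annihilated energies. For fixed $M$ and bounded degree these kernels form a Fréchet space. A smooth family in $\mathcal A$ is a smooth map into one of these spaces.

**Proposition 4.1.** *With the product given by Wick's theorem, $\mathcal A$ is a $*$-algebra invariant under $d$. It contains the smeared time-ordered products, which depend continuously on their test functions. If $Y\in\mathcal A$ commutes with the free fields in an open set, it commutes with all time-ordered products supported there.*

**Proof:** Consider one term in the Wick expansion of a product. Let $E_c$ be the contracted energy, and let $\Delta_1,\Delta_2$ be the energy balances of the two factors. Then

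$$\Delta_1+\Delta_2=E-E',\qquad E_c\le E'+|\Delta_2|.$$

For any fixed $L$ and all $N$, the product of the kernels is therefore bounded by

$$C_N(1+E+E')^{M_1+M_2+L}(1+|E-E'|)^{-N}(1+E_c)^{-L}.\tag{4.4}$$

By (4.2) the contraction integrals converge for large $L$. So the product is continuous and lies in $\mathcal A$. Invariance under $d$ follows from (4.1).

A kernel of a time-ordered product has the form $\langle t,f\,e^{i\sum p_jx_j}\rangle$ times a polynomially bounded factor. Here $f$ is a test function and $t$ is translation invariant. The finite order of $t$ gives the first factor in (4.3). Partial integration in the overall time translation gives the second.

For the last assertion, mollify the time-ordered product in each field argument. Then approximate the resulting test functions by sums of tensor products. This produces polynomials in smeared free fields, which commute with $Y$. In both approximations the kernels converge pointwise with uniform bounds (4.3). By (4.4) and dominated convergence, the commutators converge as well. **q.e.d.**

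### (b) The Physical Subspace

The algebra $\mathcal A$ and the charge $Q$ act on $\mathcal D=\mathcal A\Omega$. This space consists of finite-particle vectors with bounded, rapidly decreasing wave functions. We use only the indefinite form on $\mathcal D$. The subspace $\mathcal D_\perp=P\mathcal D$ is dense in the Hilbert space $F_\perp$.

The quartet argument of [1] applies on $\mathcal D$.

**Proposition 4.2.** *On the elements of $\mathcal A$ commuting with $Q$, the map $Y\mapsto PYP$ is a $*$-homomorphism into the operators on $\mathcal D_\perp$. It annihilates $d\mathcal A$.*

**Proof:** Define $\Xi$ on $\mathcal D$ as the odd derivation $c^*\mapsto-i\alpha^*$, $\beta^*\mapsto\gamma^*$. By (4.1), $\{Q,\Xi\}$ counts the unphysical particles. Hence every $\Phi$ with $Q\Phi=0$ has the form $P\Phi+Q\Phi'$.

Apply this to $\Phi=Y_2\Psi$ with $\Psi\in\mathcal D_\perp$. Since $PQ=QP=0$, we obtain $PY_1Y_2P=PY_1PY_2P$. The other claims follow from $P^*=P$ and $PQ=QP=0$. **q.e.d.**

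### (c) A Poincaré Lemma Outside a Ball

Let $B_\rho$ be the open ball of radius $\rho$ about the spatial origin, and put

$$D(t,\rho)=\{x:\ |x^0-t|+|\vec x|<\rho\}.$$

**Proposition 4.3.** *Let $0<\rho<\rho'$. There are linear maps $\Gamma_t$, defined on the elements of $\mathcal A$ of positive ghost number and with values in $\mathcal A$, such that:*

1. *If $dY=0$, then $d\Gamma_tY=Y$.*
2. *If $Y$ commutes with the free fields in $D(t,\rho')$, then $\Gamma_tY$ commutes with those in $D(t,\rho)$.*
3. *The maps lower the ghost number by one, preserve smoothness in $t$, and are covariant under time translations.*

**Proof:** It suffices to construct $\Gamma_0$ and to translate it in time. A time translation multiplies a kernel by $e^{i(E-E')t}$, which is smooth in $t$ by (4.3).

Let $\mathcal E$ be the space of classical free configurations whose amplitudes, one for each $b$ and each $b^*$, are bounded by $C_N\omega^{-1}(1+\omega)^{-N}$ for all $N$. Replacing the mode operators by amplitudes turns $Y$ into graded symmetric multilinear forms $Y_m$ on $\mathcal E$.

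Let $\mathcal E_\rho\subset\mathcal E$ consist of the solutions with Cauchy data in $C_c^\infty(B_\rho)$. These are exactly the commutator functions smeared with test functions in $D(0,\rho)$. By Wick's theorem, $Y$ commutes with the free fields in $D(0,\rho)$ if and only if

$$Y_m(\xi,\cdot,\dots,\cdot)=0\quad\text{for all }\xi\in\mathcal E_\rho,\ m\ge1.\tag{4.5}$$

In Appendix A we construct a linear map $A\mapsto\varphi(A)$ from vector to scalar solutions with three properties.

- **(φ1)** $\varphi(\partial u)=u$.
- **(φ2)** If $A$ has Cauchy data in $C_c^\infty(B_\rho)$, then $\varphi(A)$ has Cauchy data in $C_c^\infty(B_{\rho'})$.
- **(φ3)** The amplitudes of $\varphi(A)$ are $\alpha,\alpha^*$ plus integral operators applied to $a^\perp,\beta,a^{\perp*},\beta^*$. Their kernels satisfy $|\mathsf m(k',k)|\le C_N\,\omega'^{-1}(1+\omega+\omega')^{-N}$, where $k'$ is the output momentum.

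Define two maps on $\mathcal E$ by

$$e(A,u,\tilde u,\psi)=(\partial\varphi(A),u,0,0),\qquad h(A,u,\tilde u,\psi)=(0,-i\varphi(A),0,0).$$

By (φ1), $e^2=e$, and clearly $eh=h$.

Inserting $e$ or $h$ into an argument of $Y_m$ preserves (4.3) continuously. This is evident for the diagonal parts. An integral operator $\mathsf m$ changes $E\pm E'$ by at most $\omega+\omega'$, which its rapid decrease absorbs, and $\omega'^{-1}d\mu(k')$ is locally finite.

Let $\iota$ be the odd derivation of normally ordered products induced by $h$, so that $\iota u=-i\varphi(A)$. By (2.2) and (φ1), $\nu=d\iota+\iota d$ is the derivation induced by $e$. On $m$-linear forms it is the sum $e_1+\dots+e_m$ of commuting projections, one for each argument.

A form annihilated by all $e_i$ does not depend on $u$, so its ghost number is at most zero. In positive ghost number $\nu$ is therefore invertible. Its inverse is a polynomial in the $e_i$ and commutes with $d$. We put

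$$\Gamma_0=\iota\,\nu^{-1}.$$

This gives assertion 1.

The form $(\Gamma_0Y)_m$ is a linear combination of forms obtained from $Y_m$ by inserting $1$, $e$ or $h$ into each argument. By (φ2), each of these maps sends $\mathcal E_\rho$ into $\mathcal E_{\rho'}$. Assertion 2 now follows from (4.5). **q.e.d.**

## 5. Interacting Charge and Hamiltonian

We extract a charge (Subchapter (a)) and a Hamiltonian (Subchapter (b)) from $S(g)$, and determine how they are localized.

Fix $r>0$ and $\tau>0$. We call a time $t$ **regular** for $g$ if $g$ is constant near the closure of $D(t,r+8\tau)$. The regular times form an open set.

Let $\theta$ be smooth and real, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. For $0<\eta\le\tau$ put $\theta^\eta_t(x)=\theta((x^0-t)/\eta)$, and write $\theta_t=\theta_t^\tau$. We shall repeatedly use

$$J^\pm(D(t,\rho))\cap\{\pm(x^0-t)\le\eta\}\subset D(t,\rho+2\eta).\tag{5.1}$$

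### (a) The Charge

The interacting fields and their time-ordered products are the Taylor coefficients in $W$ of

$$X_g(W)=S(V_g)^{-1}S(V_g+W).$$

Their renormalized nonlinear BRS transformation [9,11] is, in our normalization,

$$sX_g(W)=X_g'(W)[K_W],\qquad K_W=K(V_g+W)-K(V_g).\tag{5.2}$$

By locality, $K_W$ is supported in $\mathrm{supp}\,W$ and depends only on $g$ near this set. We define the hermitian charge

$$Q_g(t)=Q+R_{V_g}\Big(\int\theta_t\kappa_g\Big).\tag{5.3}$$

**Proposition 5.1.** *Let $t$ be regular and $\mathrm{supp}\,W\subset D(t,r+\tau)$. Then*

$$[Q_g(t),X_g(W)]=sX_g(W),\qquad[Q_g(t)^2,X_g(W)]=0.$$

**Proof:** Write $V=V_g$, $X=X_g(W)$, $K_-=\int\theta_t\kappa_g$ and $K_+=\int(1-\theta_t)\kappa_g$. The Ward identity reads $S(F)^{-1}QS(F)=Q+R_F(K(F))$. Using it for $F=V$ and $F=V+W$, we find

$$\big(Q+R_V(K_-+K_+)\big)X=X\big(Q+R_{V+W}(K_-+K_++K_W)\big).\tag{5.4}$$

By (III) and (5.1), the support of $K_-$ does not meet $J^+(\mathrm{supp}\,W)$, and that of $K_+$ does not meet $J^-(\mathrm{supp}\,W)$. Causality gives

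$$R_{V+W}(K_-)=R_V(K_-),\qquad XR_{V+W}(K_+)=R_V(K_+)X.$$

Since $XR_{V+W}(K_W)=sX$, equation (5.4) reduces to the first assertion.

The supports of $K(V)$ and $W$ are disjoint. Locality and (2.4) therefore imply

$$K'(V+W)[K(V)]=K'(V)[K(V)]=0.$$

Subtracting this from the consistency condition at $V+W$ gives $K'(V+W)[K_W]=0$. So the odd vector field $W\mapsto K_W$ is nilpotent. Applying the first assertion twice proves the second. **q.e.d.**

### (b) The Hamiltonian

Put $U^\eta_g(t)=S(\theta_t^\eta g)$ and $U_g=U_g^\tau$. This operator equals $1$ at early times and $S(g)$ at late times. We define

$$H_g=i(\partial_tU_g)U_g^{-1},\qquad q_g=U_gQ_gU_g^{-1},\qquad M_g^\eta=U_g^\eta U_g^{-1},\qquad x_g(t;W)=U_gX_g(W)U_g^{-1}.\tag{5.5}$$

All of these are smooth in $t$. The first two are hermitian, and $M_g^\eta=1+O(\lambda)$ is pseudo-unitary. Moreover,

$$\partial_tx_g+i[H_g,x_g]=0.\tag{5.6}$$

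**Proposition 5.2.** *$H_g(t)$, $q_g(t)$ and $M_g^\eta(t)$ depend only on $g$ near the slab $|x^0-t|\le\tau$.*

**Proof:** A change of $g$ later than the slab does not affect $U_g^\eta$. By (2.3) it does not affect (5.3) either.

By (2.3), a change earlier than the slab does not affect $H_g$, $M_g^\eta$ or $S(g)U_g^{-1}$. The same holds for

$$S(g)Q_g(t)S(g)^{-1}=Q-S'(V_g)[K_+]\,S(g)^{-1}.$$

Conjugating this operator with the inverse of $S(g)U_g^{-1}$ gives $q_g$. **q.e.d.**

**Proposition 5.3.** *Let $\mathrm{supp}\,W\subset D(t,\rho)$.*

1. *$x_g(t;W)$ depends only on $g$ in $D(t,\rho+6\tau)$.*
2. *If $z\in\mathcal A$ commutes with the free fields in $D(t,\rho+6\eta)$, then $M_g^\eta(t)^{-1}zM_g^\eta(t)$ commutes with $x_g(t;W)$.*

**Proof:** Write $\theta=\theta_t^\eta$. Choose $\chi\in C_c^\infty(D(t,\rho+3\eta))$ equal to $1$ near the closure of $D(t,\rho+2\eta)$. Choose $\tilde\chi\in C_c^\infty(D(t,\rho+6\eta))$ equal to $1$ near the closure of $D(t,\rho+5\eta)$. Put $g_1=\theta g+\chi(1-\theta)g$.

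By (5.1), $g-g_1$ is supported outside $J^-(\mathrm{supp}\,W)$. Hence $X_g(W)=X_{g_1}(W)$, and

$$U_g^\eta X_g(W)(U_g^\eta)^{-1}=L^{-1}\big[S(V_{g_1}+W)S(g_1)^{-1}\big]L,\qquad L=S(g_1)S(\theta g)^{-1}.\tag{5.7}$$

The difference $g_1-\chi g=(1-\chi)\theta g$ is supported outside $J^+(\mathrm{supp}\,W)$. So we may replace $g_1$ by $\chi g$ in the bracket. Similarly, $(1-\tilde\chi)\theta g$ is supported outside the future of $\mathrm{supp}(g_1-\theta g)$, which gives

$$L=S(\tilde\chi g_1)S(\tilde\chi\theta g)^{-1}.$$

Thus (5.7) is built from time-ordered products supported in $D(t,\rho+6\eta)$. Taking $\eta=\tau$ proves assertion 1. By Proposition 4.1, $z$ commutes with (5.7), and (5.7) equals $M_g^\eta x_g(M_g^\eta)^{-1}$. This proves assertion 2. **q.e.d.**

## 6. Proof of Exact Physical Unitarity

In Subchapter (a) we correct the charge and the Hamiltonian order by order. In Subchapter (b) we integrate the corrected Hamiltonian.

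### (a) The Inductive Construction

We treat two variants together. They differ in the switching function $g^t$ used at time $t$.

- **Variant A:** $g^t(x)=\vartheta(x^0-t)\,g(t,\vec x)$, where $\vartheta\in C_c^\infty(\mathbf R)$ is real and equals $1$ near $[-r-8\tau,r+8\tau]$. This will give exact causality.
- **Variant B:** $g^t=g$. This will give $S(g)$ times a correcting factor.

Let $H(t),q(t),M^\eta(t)$ be the operators (5.5) for the function $g^t$, taken at time $t$. Write $x=x_g(t;W)$ and $\nabla=\partial_t+i[H,\cdot\,]$.

We call a family **local in time** if its value at $t$ depends only on $g$ near the hyperplane $x^0=t$ (variant A), or near the slab $|x^0-t|\le\tau$ (variant B). The families $H,q,M^\eta$ have this property, by definition in variant A and by Proposition 5.2 in variant B.

For regular $t$ and $\mathrm{supp}\,W\subset D(t,r+\tau)$ we have

$$\nabla x=0,\qquad[q,x]=sx,\qquad[q^2,x]=0.\tag{6.1}$$

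In variant B these are (5.6) and Proposition 5.1. In variant A, let $t_0$ be regular. Then $g^{t_0}=g$ near the closure of $D(t_0,r+8\tau)$. By Proposition 5.3, $x_{g^{t_0}}(t;W)=x_g(t;W)$ for $t$ near $t_0$. So (6.1) at $t_0$ follows from the same two results, applied to $g^{t_0}$.

Let $\mathcal C(\rho)$ be the algebra of smooth families in $\mathcal A[[\lambda]]$ which, at every regular time $t$, commute with all $x(t;W)$ with $\mathrm{supp}\,W\subset D(t,\rho)$. For $\rho\le r+\tau$ it has three properties.

- It is invariant under $\nabla$, because $\nabla x=0$.
- It is invariant under the graded commutator with $q$, because $sx$ is a derivative of $x$ in a direction supported in $\mathrm{supp}\,W$.
- It contains $q^2$ and $\nabla q$. For the latter, apply $\nabla$ to $[q,x]=sx$.

**Proposition 6.1.** *There are hermitian families $y,C\in\mathcal C(r)$ of order $\lambda$ and of ghost numbers one and zero such that $\hat q=q+y$ and $\hat H=H+C$ satisfy, at all times,*

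$$\hat q^2=0,\qquad\partial_t\hat q+i[\hat H,\hat q]=0.\tag{6.2}$$

*They are local in time, covariant under time translations, and zero for $g=0$.*

**Proof:** For given $y$ and $C$ denote the left sides of (6.2) by $G_2$ and $G_1$:

$$G_2=q^2+\{q,y\}+y^2,\qquad G_1=\nabla q+\nabla y+i[C,q]+i[C,y].\tag{6.3}$$

They are hermitian, have ghost numbers two and one, and satisfy the identities

$$[\hat q,G_2]=0,\qquad\{\hat q,G_1\}=\partial_tG_2+i[\hat H,G_2].\tag{6.4}$$

If $y,C\in\mathcal C(\rho)$, then $G_2,G_1\in\mathcal C(\rho)$ by the three properties above.

Each order in $\lambda$ requires two steps. We number all steps by $j=1,2,\dots$ and put

$$r_j=r+2^{-j}\tau\quad(j\ge0),\qquad\eta_j=2^{-j}\tau/7,$$

so that $r_{j-1}=r_j+7\eta_j$. In step $j$ we use $M=M^{\eta_j}(t)$ and the map $\Gamma_t$ for the radii $r_j+6\eta_j<r_{j-1}$. We show that $y,C\in\mathcal C(r_j)$ after step $j$. We write $\mathrm{Re}\,z=(z+z^*)/2$.

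We start from $y=C=0$, for which $G_2,G_1=O(\lambda)$. Assume that $G_2,G_1=O(\lambda^n)$.

• *Nilpotency.* Write $G_2=\lambda^nY+O(\lambda^{n+1})$. The first identity in (6.4) gives $dY=0$. Put

$$z=-\mathrm{Re}\,\Gamma_tY.$$

Since $Y$ and $Q$ are hermitian, $\{Q,z\}=-Y$. We add $\lambda^nM^{-1}zM$ to $y$. Then $G_2=O(\lambda^{n+1})$, while $G_1$ remains $O(\lambda^n)$.

It remains to check the localization. Let $t$ be regular. At $\lambda=0$ the free fields are among the coefficients of $x$. The leading coefficient $Y$ of $G_2\in\mathcal C(r_{j-1})$ therefore commutes with the free fields in $D(t,r_{j-1})$. By Proposition 4.3, $z$ commutes with those in $D(t,r_j+6\eta_j)$. Proposition 5.3, applied to $g^t$, gives $M^{-1}zM\in\mathcal C(r_j)$.

• *Conservation.* Now write $G_1=\lambda^nY+O(\lambda^{n+1})$. Because $G_2=O(\lambda^{n+1})$, the second identity in (6.4) gives $dY=0$. Put

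$$z=\mathrm{Re}(-i\Gamma_tY).$$

Then $i[z,Q]=-Y$. We add $\lambda^nM^{-1}zM$ to $C$. This makes $G_1=O(\lambda^{n+1})$ and leaves $G_2$ unchanged. The localization follows as in the previous step.

Each order of $y$ and $C$ is changed only finitely often. The limits therefore exist, satisfy (6.2), and lie in $\mathcal C(r)$.

We have used only products, conjugation, time derivatives and the maps $\Gamma_t$. These preserve locality in time and covariance. For $g=0$ both defects vanish from the start, and so do all corrections. **q.e.d.**

### (b) The Physical S-Matrix

Let $\hat U_g(t)$ be the solution of $\partial_t\hat U_g=-i\hat H\hat U_g$ which equals $1$ at early times. The family $\hat H$ is smooth and has compact support in $t$. Its Dyson series therefore exists in $\mathcal A[[\lambda]]$ without further renormalization, and it is pseudo-unitary. We define

$$\hat S(g)=\hat U_g(+\infty),\qquad\hat S_\perp(g)=P\hat S(g)P,\qquad Z_g(t)=U_g(t)^{-1}\hat U_g(t).$$

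**Theorem 6.2.** (Exact Physical Unitarity) *Let the time-ordered products be normalized according to (I)–(III), and let $r,\tau>0$. In variant A the following hold for every real $g\in C_c^\infty(\mathbf R^4)$, in all orders of $\lambda$.*

**(i) Gauge invariance and unitarity.**

$$[Q,\hat S(g)]=0,\qquad\hat S_\perp(g)^+\hat S_\perp(g)=\hat S_\perp(g)\hat S_\perp(g)^+=1\quad\text{on }\mathcal D_\perp.\tag{6.5}$$

**(ii) Causality.** *We have $\hat S(0)=1$, and $\hat S$ is covariant under time translations. If all times in $\mathrm{supp}\,f_1$ are later than all times in $\mathrm{supp}\,f_2$, then*

$$\hat S(g+f_1+f_2)=\hat S(g+f_1)\,\hat S(g)^{-1}\,\hat S(g+f_2).\tag{6.6}$$

*The same holds for $\hat S_\perp$.*

**(iii) Local dynamics.** *For regular $t$ and $\mathrm{supp}\,W\subset D(t,r)$, the Heisenberg fields of the new evolution,*

$$\hat X(W)=\hat U_g(t)^{-1}x_g(t;W)\hat U_g(t)=Z_g(t)^{-1}X_g(W)Z_g(t),\tag{6.7}$$

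*do not depend on $t$ along any interval of such times. They satisfy*

$$[Q,\hat X(W)]=s\hat X(W).\tag{6.8}$$

*In particular, $Y\mapsto PZ_g^{-1}YZ_gP$ is a $*$-representation on $\mathcal D_\perp[[\lambda]]$ of the BRS invariant polynomials in the interacting fields in $D(t,r)$. It annihilates the BRS exact ones.*

**(iv) Physical Hamiltonian.** *There are symmetric operators $H_\perp(t)$ on $\mathcal D_\perp[[\lambda]]$, local in time and covariant under time translations, with*

$$\hat S_\perp(g)=\mathrm{T}\exp\Big(-i\int dt\,H_\perp(t)\Big).$$

*In variant B the same statements hold, except that (6.6) requires a time gap larger than $2\tau$. In that variant*

$$\hat S(g)=S(g)\;\mathrm T\exp\Big(-i\int dt\,U_g^{-1}CU_g\Big),\tag{6.9}$$

*and every term of $C$ contains an insertion of the divergence term $\kappa_g$.*

**Proof:** By (6.2), $\hat U_g^{-1}\hat q\hat U_g$ is independent of $t$. At early times it equals $Q$. Hence

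$$\hat q(t)\,\hat U_g(t)=\hat U_g(t)\,Q.\tag{6.10}$$

(i) At late times $\hat q=Q$, by locality in time. So (6.10) gives $[Q,\hat S(g)]=0$. Applying Proposition 4.2 to $\hat S^*\hat S=\hat S\hat S^*=1$ yields (6.5).

(ii) Choose a time $t_0$ between the two supports; in variant B choose it at distance greater than $\tau$ from each. By locality in time, $\hat H(t)$ is independent of $f_1$ for $t\le t_0$ and of $f_2$ for $t\ge t_0$. Factorizing all four evolutions at $t_0$ proves (6.6). Covariance is inherited from $\hat H$. Proposition 4.2 transfers these statements to $\hat S_\perp$.

(iii) The time derivative of (6.7) is

$$\hat U_g^{-1}\big(\nabla x+i[C,x]\big)\hat U_g.$$

It vanishes by (6.1) and because $C\in\mathcal C(r)$. Since $y\in\mathcal C(r)$ as well, (6.10) and (6.1) give

$$[Q,\hat X]=\hat U_g^{-1}[q+y,x]\hat U_g=\hat U_g^{-1}(sx)\hat U_g=s\hat X.$$

The statement on the representation follows from Proposition 4.2.

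(iv) We construct a pseudo-unitary family $w(t)$ with $w^{-1}\hat qw=Q$, starting from $w=1$. Suppose that

$$w^{-1}\hat qw=Q+\lambda^nY+O(\lambda^{n+1}).$$

Then $Y$ is hermitian of ghost number one, and $\hat q^2=0$ implies $dY=0$. With any fixed choice of $\Gamma_t$, the operator $z=\mathrm{Re}(i\Gamma_tY)$ satisfies $i[Q,z]=-Y$. Replacing $w$ by $we^{i\lambda^nz}$ removes the term of order $n$.

The resulting $w$ is smooth, covariant and local in time, and it equals $1$ at early and late times. By (6.10), $w^{-1}\hat U_g$ commutes with $Q$ at all times, and so does its generator. Proposition 4.2 gives (iv) with

$$H_\perp=P\big(w^{-1}\hat Hw-iw^{-1}\partial_tw\big)P.$$

Finally, in variant B we have $H=H_g$. Then $\partial_tZ_g=-iU_g^{-1}CU_gZ_g$, which is (6.9). The induction starts from

$$q^2=U_gQ_g^2U_g^{-1},\qquad\nabla q=U_g(\partial_tQ_g)U_g^{-1}.$$

By (5.3) and $Q^2=0$, every term of both contains $\kappa_g$. By (6.3), the same is true of all corrections. **q.e.d.**

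**Comments:**

- Statement (iii) identifies $\hat S$ as an S-matrix of Yang–Mills theory. The fields (6.7) are conjugate to those of Epstein and Glaser. They therefore have the same field equations and commutation relations, and they obey causality in every Lorentz frame. Any bounded region is covered by taking $r$ and the plateau of $g$ large enough.
- $\hat S$ depends on the frame, on $r$ and $\tau$, and on the auxiliary cutoff functions. These choices are part of the switching prescription, like $g$ itself. By (iii) they do not affect the local algebras.

## Appendix A. Construction of the Gauge Function

We prove (φ1)–(φ3). Let $N(\vec x)=-1/(4\pi|\vec x|)$, so that $\Delta^{-1}$ is convolution with $N$. In this appendix $\Delta$ is the Laplacian and $x,y\in\mathbf R^3$.

• *First approximation.* The scalar solution with amplitudes $\alpha,\alpha^*$ is

$$\varphi_0(A)=\tfrac12\Delta^{-1}\Big(\partial_tA_0+\sum_j\partial_jA_j\Big).$$

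It satisfies $\varphi_0(\partial u)=u$. The field $A^\circ=A-\partial\varphi_0(A)$ vanishes for $A=\partial u$. By (4.1), its amplitudes are combinations of $a^\perp,\beta$ and their starred partners with bounded coefficients.

If $A$ has Cauchy data in $C_c^\infty(B_\rho)$, the Cauchy data of $\varphi_0(A)$ are

$$f_0=\tfrac12\Delta^{-1}\Big(\dot A_0+\sum_j\partial_jA_j\Big),\qquad f_1=\tfrac12\Delta^{-1}\Big(\Delta A_0+\sum_j\partial_j\dot A_j\Big).$$

Both are harmonic for $|x|>\rho$ and vanish at infinity. Moreover $f_1=O(|x|^{-2})$, because its source has integral zero. For $|x|>\rho$ and at time zero,

$$A_j^\circ=-\partial_jf_0,\qquad\dot A_j^\circ=-\partial_jf_1.\tag{A.1}$$

We shall cancel the tails of $f_0$ and $f_1$ using $A^\circ$ only.

• *Recovering a harmonic function from its gradient in a shell.* Choose $\rho<\rho_1<\rho_2<\rho'$. Let the smooth function $\chi_1$ vanish near $\overline{B_\rho}$ and equal $1$ for $|x|\ge\rho_1$. Let $\chi_2$ vanish near $\overline{B_{\rho_1}}$ and equal $1$ for $|x|\ge\rho_2$.

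Let $f$ be harmonic for $|x|>\rho$ and vanish at infinity. Then $v=x\cdot\nabla f$ has the same properties, and $\chi_1v=N*\Delta(\chi_1v)$. Partial integration gives, for $|x|>\rho_1$,

$$v(x)=\int d^3y\,p(x,y)v(y),\qquad p(x,y)=-N(x-y)\Delta\chi_1(y)-2\nabla_yN(x-y)\cdot\nabla\chi_1(y).$$

Furthermore $f(x)=-\int_1^\infty v(\zeta x)\,d\zeta/\zeta$. We therefore put

$$\ell_j(x,y)=-\chi_2(x)\,y^j\int_1^\infty\frac{d\zeta}\zeta\,p(\zeta x,y)$$

and obtain

$$\sum_j\int d^3y\,\ell_j(x,y)\,\partial_jf(y)=f(x)\qquad\text{for }|x|\ge\rho_2.\tag{A.2}$$

The kernel $\ell_j$ is smooth, and its support in $y$ is a compact subset of $\{|y|>\rho\}$. In $x$ it is $O(|x|^{-1})$ and harmonic for $|x|>\rho_2$. Hence $\ell_j=N*\sigma_j$ with $\sigma_j=\Delta_x\ell_j\in C_c^\infty(\mathbf R^6)$.

Choose $\chi_3\in C_c^\infty(\mathbf R^3)$ with integral one, and put

$$\tilde\sigma_j(x,y)=\sigma_j(x,y)-\chi_3(x)\int d^3x'\,\sigma_j(x',y).$$

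Let $\Lambda_0$ and $\Lambda_1$ be the operators on spatial vector fields with kernels $N*\sigma_j$ and $N*\tilde\sigma_j$. By (A.2), the integral $\sum_j\iint\sigma_j\,\partial_jf$ is the monopole moment of $f$. It vanishes if $f=O(|x|^{-2})$, and in that case $\Lambda_1\nabla f=\Lambda_0\nabla f$.

• *Definition of $\varphi$.* Let $\varphi_1(A)$ be the solution of the wave equation with Cauchy data

$$\big(\Lambda_0(A_j^\circ),\ \Lambda_1(\dot A_j^\circ)\big),$$

where $A^\circ$ is taken at time zero. We set $\varphi=\varphi_0+\varphi_1$.

Property (φ1) holds because $A^\circ=0$ for $A=\partial u$.

If $A$ has Cauchy data in $C_c^\infty(B_\rho)$, then (A.1) and (A.2) show that the data of $\varphi_1(A)$ equal $(-f_0,-f_1)$ for $|x|\ge\rho_2$. This proves (φ2).

The amplitudes of a solution with Cauchy data $(h_0,h_1)$ are $\omega'\hat h_0(\pm\vec k')\pm i\hat h_1(\pm\vec k')$. Convolution with $N$ contributes a factor $-\omega'^{-2}$. The Fourier transforms of $\sigma_j$ and $\tilde\sigma_j$ are Schwartz functions of both momenta, and that of $\tilde\sigma_j$ vanishes at $\vec k'=0$. Both terms therefore have kernels bounded by $C_N\,\omega'^{-1}(1+\omega+\omega')^{-N}$. This proves (φ3). **q.e.d.**

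## References

1. T. Kugo, I. Ojima, Progress of Theoretical Physics Supplement 66 (1979) 1
2. H. Epstein, V. Glaser, Annales de l'Institut Henri Poincaré A19 (1973) 211
3. T. Hurth, Annals of Physics 244 (1995) 340, hep-th/9411080
4. M. Dütsch, T. Hurth, G. Scharf, Nuovo Cimento A108 (1995) 737
5. F. Krahe, A Causal Approach to Massive Yang–Mills Theories, hep-th/9508038
6. M. Dütsch, B. Schroer, Journal of Physics A33 (2000) 4317
7. A. Aste, Perturbative Quantum Gauge Invariance: Where the Ghosts Come From, hep-th/0401178, Appendix E
8. M. Dütsch, K. Fredenhagen, Communications in Mathematical Physics 203 (1999) 71, hep-th/9807078
9. S. Hollands, Reviews in Mathematical Physics 20 (2008) 1033, arXiv:0705.3340
10. K. Fredenhagen, K. Rejzner, Communications in Mathematical Physics 317 (2013) 697
11. M. B. Fröb, Communications in Mathematical Physics 372 (2019) 281, arXiv:1803.10235
12. M. Taslimi Tehrani, Quantum BRST Charge in Gauge Theories in Curved Space-Time, arXiv:1703.04148
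13. K. Rejzner, M. Schiavina, Perturbative Algebraic Quantum Field Theory with Smoothened Boundary, arXiv:2607.13765
14. P. Duch, Annales Henri Poincaré 19 (2018) 875, arXiv:1801.10147
15. P. Duch, Infrared Problem in Perturbative Quantum Field Theory, arXiv:1906.00940
16. K.-H. Rehren, Hidden Gauge Invariance, arXiv:2605.01453
17. R. Brunetti, K. Fredenhagen, Communications in Mathematical Physics 208 (2000) 623
18. K. Fredenhagen, F. Lindner, Communications in Mathematical Physics 332 (2014) 895
19. P. A. M. Dirac, Canadian Journal of Physics 33 (1955) 650
20. G. Barnich, F. Brandt, M. Henneaux, Physics Reports 338 (2000) 439
21. S. Weinberg, Physical Review 138 (1965) B988; F. Strocchi, A. S. Wightman, Journal of Mathematical Physics 15 (1974) 2198
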